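\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathrm T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The exact range of global Calder\'on--Zygmund estimates]{The exact range of global Calder\'on--Zygmund estimates for fractional Laplacian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of a bounded open set and a measurable kernel coefficient for which solutions of the nonlocal Dirichlet problem satisfy $\|u/d^s\|_{L^{nq/(n-sq)}}\le c\|f\|_{L^q}$. The estimate holds for all $1<q<n/s$ if the domain is flat from the outside and the coefficient is weakly close to translation invariant ones on balls centered at the boundary. In a Lipschitz domain it holds for every measurable coefficient exactly when $nq/(n-sq)\le\max\{2,1/s\}$. Under a measure density condition, VMO coefficients have the same range as the fractional Laplacian. We also prove unique solvability in $W^{t,p}$ for distributional data, in the optimal range of $t$ and $p$.
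\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be a bounded open set. This paper concerns the Dirichlet problem
\begin{equation}\label{eq.main}
\cL_Au(x):=\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}A(x,y)\,dy=f(x)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega .
\end{equation}
By a \emph{coefficient} we mean a measurable symmetric function $A$ with $\Lambda^{-1}\le A\le\Lambda$. We write $d(x):=\dist(x,\R^n\setminus\Omega)$, and quotients by powers of $d$ are set to zero outside $\Omega$.

For the local equation $\operatorname{div}(M(x)Du)=f$, the integrability of $Du$ up to the boundary is well understood. Measurable coefficients allow exponents slightly above $2$ \cite{Mey63}. For VMO coefficients in Lipschitz domains the threshold is $3$, or $4$ in the plane \cite{JK95,She05}. All exponents are reached for small BMO coefficients in Reifenberg flat or quasiconvex domains \cite{BW04,JLW10}. Shen \cite{She05} characterized the admissible exponents by a reverse H\"older inequality.

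For \eqref{eq.main}, the interior theory with VMO coefficients is due to Nowak \cite{Now23a,Now23b}; see also \cite{LWZ26}. At the boundary, $C^s$ regularity in $C^{1,\alpha}$ domains was proved for translation invariant coefficients in \cite{RW24} and for H\"older continuous ones in \cite{KW24}. Our starting point is the theorem of Byun, Kim and Kumar \cite{BKK24}. They proved a localized form of
\begin{equation}\label{eq.cz}
\|u/d^s\|_{L^p(\Omega)}\le c\|f\|_{L^q(\Omega)},\qquad p=\frac{nq}{n-sq},
\end{equation}
for $2_*:=\frac{2n}{n+2s}\le q<n/s$, when $\Omega$ is $C^{1,\alpha}$ and $A$ has small mean oscillation on all small diagonal balls. The later results known to us treat rougher domains but constant coefficients. Byun, Kim and Song \cite{BKS25} obtained the same range in Reifenberg flat domains, and also treated the fractional $p$-Laplacian. Ma and Yang \cite{MY26} found the range common to all Lipschitz domains for $A\equiv1$. It is $p\le4$ if $n=2$ and $s>1/2$, and $p\le2+1/s$ otherwise.

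Our goal is to decide when \eqref{eq.cz} is true. The answers are as follows.
\begin{enumerate}
\item It holds for every $q\in(1,n/s)$ under a one-sided flatness condition on $\Omega$ and a weak smallness condition on $A$, imposed at boundary points only.
\item For arbitrary $\Omega$ and $A$, it holds if and only if it holds for indicator functions of balls centered on $\partial\Omega$. Under a measure density condition, VMO coefficients have the same admissible exponents as $A\equiv1$.
\item In a Lipschitz domain, even in a ball, it holds for all measurable coefficients if and only if $q\le\max\{2_*,\frac n{s(n+1)}\}$.
\item If the condition on $A$ is imposed at interior points too, then $\cL_A$ is an isomorphism between fractional Sobolev spaces in the optimal range.
\end{enumerate}

We need some notation. For $t\in(0,1)$ and a bounded open set $D$, let $X_0^{t,p}(D)$ be the space of $u\in W^{t,p}(\R^n)$ that vanish a.e.\ outside $D$. Its norm is the Gagliardo seminorm $[u]_{t,p}$ over $\R^n$. Put
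\[
\cE_A(u,\varphi):=\frac12\iint\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}A(x,y)\,dx\,dy,
\]
\[
E(u;z,r):=\int_{\R^n}\frac{r^{2s}|u(y)|}{(r+|y-z|)^{n+2s}}\,dy,\qquad
I_\beta f(x):=\int_{\R^n}\frac{|f(y)|}{|x-y|^{n-\beta}}\,dy .
\]
The tail space $L^1_{2s}$ has the norm $E(u;0,1)$. For $f\in L^{2_*}(D)$, we denote by $G_Df=G_D^Af$ the unique $u\in X_0^{s,2}(D)$ with $\cE_A(u,\varphi)=\int f\varphi$ for all $\varphi\in X^{s,2}_0(D)$. Estimates are stated for such data and extend to rougher data by density.

\begin{definition}
Let $B$ be a ball and let $f\in L^{2_*}(\Omega\cap B)$, extended by zero. A function $u\in W^{s,2}_{\rm loc}(B)\cap L^1_{2s}$ is a \emph{local solution in $B$} with datum $f$ if $u=0$ a.e.\ in $B\setminus\Omega$ and $\cE_A(u,\varphi)=\int f\varphi$ for all $\varphi\in X^{s,2}_0(\Omega)$ with compact support in $B$.
\end{definition}

\begin{definition}
(a) For a ball $B$ let
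\[
\langle F\rangle_B:=\frac1{|B|^{2}}\sup\Big\{\Big|\iint_{Q\times Q'}F\,dx\,dy\Big|:\ Q,Q'\subset B\text{ cubes}\Big\}.
\]
The coefficient $A$ is \emph{weakly $(\delta,\rho_0)$-vanishing on a set $\Sigma$} if for all $z\in\Sigma$ and $0<r\le\rho_0$ there is a translation invariant coefficient $a=a_{z,r}(x-y)$ with $\langle A-a\rangle_{B_r(z)}\le\delta$. We add \emph{with constant models} if every $a_{z,r}$ can be taken constant.

(b) $\Omega$ is \emph{$(\delta,\rho_0)$-flat from the outside} if for all $z\in\partial\Omega$ and $0<r\le\rho_0$ there is a unit vector $\nu$ with $\Omega\cap B_r(z)\subset\{x:(x-z)\cdot\nu>-\delta r\}$.

We omit $\rho_0$ when its value does not matter.
\end{definition}

Our first result contains the VMO theorem of \cite{BKK24}.

\begin{theorem}\label{thm.flat}
Let $1\le p<\infty$ and $0<t<\min\{2s,s+1/p\}$. There is $\delta=\delta(n,s,\Lambda,t,p)>0$ with the following property. If $\Omega$ is $(\delta,\rho_0)$-flat from the outside and $A$ is weakly $(\delta,\rho_0)$-vanishing on $\partial\Omega\cap\overline B_{3/4}$, then every local solution in $B_1$ satisfies
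\[
\|u/d^t\|_{L^p(\Omega\cap B_{1/2})}\le c\big(\|u\|_{L^1_{2s}}+\|I_{2s-t}f\|_{L^p(B_1)}\big),
\]
where $c=c(n,s,\Lambda,t,p,\rho_0)$. In particular, for every $q\in(1,n/s)$ and with $\delta=\delta(n,s,\Lambda,q)$,
\[
\|u/d^s\|_{L^{\frac{nq}{n-sq}}(\Omega\cap B_{1/2})}\le c\big(\|u\|_{L^1_{2s}}+\|f\|_{L^q(\Omega\cap B_1)}\big).
\]
\end{theorem}

\begin{remark}\label{rmk.ball}
Convex, $C^1$ and Reifenberg flat domains are flat from the outside. Both vanishing conditions of \cite{BKK24} imply ours, because $\langle F\rangle_B\le\fint_B\fint_B|F|$. The converse fails. For
\[
A(x,y)=2+\sin\big((x_1+y_1)/|x-y|^2\big),
\]
integration in $y_1$ with $x-y$ fixed gives $\langle A-2\rangle_{B_r(z)}\le cr$, while the mean distance from $A$ to translation invariant functions does not tend to zero with $r$.

The condition $t<s+1/p$ is necessary. For $A\equiv1$ and $\Omega=B_1$ we have $G_\Omega1=c(1-|x|^2)_+^s$, so $G_\Omega1/d^t\notin L^p$ if $t\ge s+1/p$.
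\end{remark}

We now drop all regularity assumptions. Define the normalized torsion functions
\[
W_{z,r}=W^A_{z,r}:=r^{-2s}G^A_{\Omega\cap B_r(z)}1 .
\]
We say that \emph{$\T(t,p)$ holds} if there are $K,r_1>0$ such that
\begin{equation}\label{eq.T}
\int_\Omega(W_{z,r}/d^t)^p\,dx\le Kr^{n-tp}\qquad\text{for all }z\in\partial\Omega,\ 0<r\le r_1 .
\end{equation}
In the next three theorems $0<t<2s$ and $1\le p<\infty$.

\begin{theorem}\label{thm.char}
Let $\Omega$ be any bounded open set and $A$ any coefficient.
\begin{enumerate}
\item[(a)] If $\T(t,p)$ holds, then $\T(\tau,p)$ holds for some $\tau>t$. Moreover, if $\Omega\subset B_{R/2}$, then $\|G_\Omega f/d^t\|_{L^p}\le c\|I_{2s-t}f\|_{L^p(B_R)}$ with $c$ independent of $f$.
\item[(b)] Suppose $q>1$ and $\frac1q-\frac1p=\frac{2s-t}n$. Then the estimate $\|G_\Omega f/d^t\|_{L^p}\le c\|f\|_{L^q}$ holds for all $f$ if and only if $\T(t,p)$ holds.
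\end{enumerate}
\end{theorem}

Thus \eqref{eq.cz} is equivalent to $\T(s,p)$. The next result assumes only that, for some $c_0,\rho_0>0$,
\begin{equation}\label{eq.md}
|B_r(z)\setminus\Omega|\ge c_0|B_r|\qquad\text{for all }z\in\partial\Omega,\ 0<r\le\rho_0 .
\end{equation}

\begin{theorem}\label{thm.trans}
Let $\Omega$ satisfy \eqref{eq.md}.
\begin{enumerate}
\item[(a)] If $\T(t,p)$ holds for the coefficient $1$, then there is $\delta=\delta(n,s,\Lambda,t,p,\Omega)>0$ such that it holds for every $A$ that is weakly $\delta$-vanishing on $\partial\Omega$ with constant models.
\item[(b)] Suppose $A$ has the latter property for every $\delta>0$, as VMO coefficients do. Then $\T(t,p)$ holds for $A$ if and only if it holds for the coefficient $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.lip}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(a)] If $tp\le\max\{1,2s\}$, then $\T(t,p)$ holds for every $\Lambda$ and every coefficient.
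\item[(b)] If $tp>\max\{1,2s\}$, then there are $\Lambda$ and a coefficient $A$ with $G^A_\Omega1/d^t\notin L^p(\Omega)$.
\item[(c)] If $t<s+1/p$ and $tp\le1+2s$, then there is $\delta=\delta(n,s,\Lambda,t,p,\Omega)>0$ such that $\T(t,p)$ holds whenever $A$ is weakly $\delta$-vanishing on $\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $t=s$, part (c) gives $p\le2+1/s$. By \cite{MY26} this is optimal, except when $n=2$ and $s>1/2$. In that case Theorem \ref{thm.trans} carries their optimal range $p\le4$ over to VMO coefficients; we do not determine the planar range for nonconstant models. No proof below depends on \cite{MY26}. Part (b) is a boundary counterpart of the Meyers type examples in \cite{BDKL25}.
\end{remark}

Finally, let $t\in(0,1)$ be such that $\bar t:=2s-t\in(0,1)$, and let $1<p<\infty$ and $p'=p/(p-1)$. By H\"older's inequality, $\cE_A$ defines a bounded operator
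\begin{equation}\label{eq.op}
\cL_A:X_0^{t,p}(\Omega)\to Y:=\big(X_0^{\bar t,p'}(\Omega)\big)^*.
\end{equation}

\begin{theorem}\label{thm.iso}
There is $\delta=\delta(n,s,\Lambda,t)>0$ with the following property. Let $\Omega$ satisfy \eqref{eq.md} and let $A$ be weakly $\delta$-vanishing on $\overline\Omega$. Then the estimate
\begin{equation}\label{eq.iso}
[G_\Omega f]_{t,p}\le c\|f\|_Y\qquad\text{for all }f\in L^\infty(\Omega)
\end{equation}
holds if and only if both $\T(t,p)$ and $\T(\bar t,p')$ hold. In that case \eqref{eq.op} is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor.iso}
Let $s-1+1/p<t<s+1/p$ and let $A$ be weakly $\delta$-vanishing on $\overline\Omega$. Then \eqref{eq.iso} holds and \eqref{eq.op} is an isomorphism in each of the following cases.
\begin{enumerate}
\item[(a)] $\Omega$ is $\delta$-flat from the outside, and $\delta=\delta(n,s,\Lambda,t,p)$ is small.
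\item[(b)] $\Omega$ is Lipschitz, $\max\{tp,\bar tp'\}\le1+2s$, and $\delta=\delta(n,s,\Lambda,t,p,\Omega)$ is small.
\end{enumerate}
Outside this range of $t$, \eqref{eq.iso} fails for $A\equiv1$ in a ball.
\end{corollary}

We do not revisit the theorems of \cite{BKK24} on Dini and H\"older continuous coefficients.

Our method differs from the level set arguments of \cite{BKK24,BKS25}. A commutator identity bounds any solution pointwise by a torsion function and a Riesz potential. This gives a recursion for the mass of $u/d^t$ in dyadic boundary layers. The recursion closes as soon as the torsion functions are controlled on a fixed finite number of layers. A condition on finitely many layers is open in $t$, and it survives perturbations of $A$ that are small only in the weak-$*$ sense.

Section \ref{sec.pre} collects known facts and Section \ref{sec.comp} contains the comparison estimates. Section \ref{sec.meas} treats measurable coefficients, Section \ref{sec.van} weakly vanishing ones, and Section \ref{sec.iso} distributional data. The counterexample is built in the appendix.

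\section{Preliminaries}\label{sec.pre}
Unless stated otherwise, $c$ depends only on $n,s,\Lambda$ and the exponents at hand. We often use the symmetry of $G_D$ and the comparison principle: $0\le G_Df\le G_{D'}f'$ if $D\subset D'$ and $0\le f\le f'$. For a local solution with bounded datum $f$ we write
\[
S(u;z,r):=E(u;z,r)+r^{2s}\|f\|_{L^\infty}.
\]

\begin{lemma}\label{lem.known}
There are $c$ and $\alpha\in(0,1)$, depending only on $n,s,\Lambda$, such that the following hold.
\begin{enumerate}
\item[(i)] $|G_Df|\le cI_{2s}f$ for every bounded open set $D$. In particular $0\le W_{z,r}\le c$.
\item[(ii)] A local solution in $B_r(z)$ with bounded datum satisfies
\[
\|u\|_{L^\infty(B_{r/2}(z))}+r^{s-n/2}[u]_{W^{s,2}(B_{r/2}(z))}\le cS(u;z,r).
\]
\item[(iii)] If also $B_r(z)\subset\Omega$, then $r^\alpha[u]_{C^\alpha(B_{r/2}(z))}\le cS(u;z,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compare with a large ball and integrate in time the heat kernel bound of \cite{CK03}. Part (iii) is the interior H\"older estimate \cite{Kas09,DKP16,Coz17}.

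In (ii) we may take $f=0$ after subtracting $G_{\Omega\cap B_r(z)}f$. Test with $\varphi F'(u)$, where $0\le\varphi\in C_c^\infty(B_r(z))$, $F(0)=0$ and $F'(\xi)=\min\{\xi_+/\sigma,1\}$. Convexity gives $\cE_A(F(u),\varphi)\le0$. Letting $\sigma\to0$ shows that $u_+$ is a subsolution in the whole ball, and likewise $u_-$. Now (ii) is the local boundedness and Caccioppoli estimate for subsolutions \cite{DKP16,KMS15}.
\end{proof}

Solutions with bounded data are taken continuous in $\Omega$ and zero outside $\Omega$, within the ball where they solve the equation. The only boundary regularity theorem we import is the following.

\begin{lemma}[{\cite{RW24}; see also \cite[Theorem 1.1]{KW24}}]\label{lem.rw}
If $D_0$ is a bounded smooth domain and $a$ is a translation invariant coefficient, then $G^a_{D_0}1\le c\dist(\cdot,\R^n\setminus D_0)^s$ with $c=c(n,s,\Lambda,D_0)$.
\end{lemma}

Assume \eqref{eq.md} and let $\sigma>0$. Integrating over the ball of radius $d(x)$ about a boundary point nearest to $x$ gives
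\begin{equation}\label{eq.kill}
d(x)^{-\sigma}\le c(n,\sigma,c_0)\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{n+\sigma}}\qquad\text{if }0<d(x)\le\rho_0 .
\end{equation}
With a constant depending on $\Omega$, this holds throughout $\Omega$. It implies the Hardy inequality
\begin{equation}\label{eq.hardy}
\|u/d^t\|_{L^p}\le c[u]_{t,p}\qquad\text{for }u\in X_0^{t,p}(\Omega).
\end{equation}

\begin{lemma}\label{lem.dense}
Let $D$ be bounded and open, and $d_D:=\dist(\cdot,\R^n\setminus D)$. If $u\in X_0^{t,p}(D)$ and $u/d_D^t\in L^p(D)$, then $u$ lies in the closure of $C_c^\infty(D)$. In particular, $C_c^\infty(\Omega)$ is dense in $X_0^{t,p}(\Omega)$ under \eqref{eq.md}.
\end{lemma}
\begin{proof}
Let $\zeta=\min\{1,(2-d_D/\sigma)_+\}$. For pairs with $d_D(x)\le d_D(y)$, use
\[
|(u\zeta)(x)-(u\zeta)(y)|\le\zeta(y)|u(x)-u(y)|+|u(x)||\zeta(x)-\zeta(y)| .
\]
The contribution of the first term to $[u\zeta]_{t,p}^p$ tends to zero with $\sigma$, by dominated convergence. That of the second is at most $c\sigma^{-tp}\int_{\{d_D<2\sigma\}}|u|^p$, which also tends to zero. It remains to mollify $u(1-\zeta)$.
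\end{proof}

For fixed $t,p$ and $N\in\mathbb N$ we introduce a truncated form of \eqref{eq.T}:
\[
\Theta_N(z,r)=\Theta^A_N(z,r):=r^{-n}\sum_{j=1}^N2^{jtp}\int_{\{d<2^{-j}r\}}(W^A_{z,r})^p\,dx .
\]
It is scale invariant. Under \eqref{eq.T} we have $\Theta_N(z,r)\le cK$ for all $N$.

\section{Comparison estimates}\label{sec.comp}
We first compare a solution with a torsion function. For nonnegative harmonic functions, bounds by the mean exit time are known from work on the boundary Harnack principle \cite{BKK08,CC24}. We give a short variational proof.

\begin{lemma}\label{lem.pt}
Let $u$ be a local solution in $B_r(z)$ with datum $f$. Then a.e.\ in $B_{r/4}(z)$,
\begin{equation}\label{eq.pt}
|u|\le cE(u;z,r)W_{z,r}+cI_{2s}(f\chi_{B_r(z)}).
\end{equation}
If $f$ is bounded, then $|u|\le cS(u;z,r)W_{z,r}$ in $B_{r/4}(z)$.
\end{lemma}
\begin{proof}
Assume $B_r(z)=B_1$. Put $D=\Omega\cap B_1$, $W=G_D1$ and $v=u-G_Df$. Let $\psi$ be bounded and supported in $B_{1/4}$, and set $g=G_D\psi$. By symmetry, $\|g\|_{L^1}\le\int|\psi|W$.

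Take $\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ on $B_{1/2}$. Testing the equation of $g$ with $\zeta v$, and that of $v$ with $\zeta g$, gives
\[
\int v\psi=\cE_A(g,\zeta v)-\cE_A(v,\zeta g)=\frac12\iint\frac{(\zeta(x)-\zeta(y))(g(x)v(y)-g(y)v(x))}{|x-y|^{n+2s}}A\,dx\,dy .
\]
The region $|x-y|\ge1/16$ contributes at most $c\|g\|_{L^1}E(v;0,1)$. In the remaining region the integrand vanishes unless both points lie in $U=\{7/16<|x|<13/16\}$. There it is bounded by
\[
c|x-y|^{1-n-2s}\big(|g(x)-g(y)||v(y)|+|g(y)||v(x)-v(y)|\big).
\]
Such pairs are covered by a bounded number of sets $B_{3/32}(\xi)\times B_{3/32}(\xi)$ with $\xi\in U$. Both $g$ and $v$ are local solutions with zero datum in $B_{3/16}(\xi)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem.known}(ii), this region also contributes at most $c\|g\|_{L^1}E(v;0,1)$.

Since $\psi$ is arbitrary, $|v|\le cE(v;0,1)W$ in $B_{1/4}$. By Lemma \ref{lem.known}(i) we have $E(G_Df;0,1)\le c\|f\|_{L^1(D)}$, and $\|f\|_{L^1(D)}\le cI_{2s}(f\chi_D)$ in $B_1$. This gives \eqref{eq.pt}. For bounded $f$ use instead $|G_Df|\le\|f\|_{L^\infty}W$.
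\end{proof}

\begin{lemma}\label{lem.univ}
Assume \eqref{eq.md}. For $z\in\partial\Omega$, $r\le\rho_0/3$ and $j\ge1$,
\[
\int_\Omega W_{z,r}\,d^{-2s}\,dx\le cr^{n-2s},\qquad W_{z,r}\le c/j\quad\text{on }\{d<2^{-j}r\},
\]
where $c=c(n,s,\Lambda,c_0)$.
\end{lemma}
\begin{proof}
Let $\mathsf k(x)=\int_{\R^n\setminus\Omega}A(x,y)|x-y|^{-n-2s}dy$. Suppose $f$ is bounded and $0\le f\le\mathsf k$ in $\Omega$. Testing the equation of $u=G_\Omega f$ with $\varphi=(u-1)_+$ gives $\int\mathsf ku\varphi\le\int\mathsf k\varphi$. Hence $G_\Omega f\le1$. Consequently
\[
r^{2s}\int fW_{z,r}\le\int fG_\Omega\chi_{B_r(z)}=\int_{B_r(z)}G_\Omega f\le|B_r| .
\]
Letting $f\uparrow\mathsf k$ and using \eqref{eq.kill} proves the first bound.

Let $x\in\Omega\cap B_r(z)$ with $d(x)<2^{-j}r$, let $y\in\partial\Omega$ be nearest to $x$, and put $r_i=3\cdot2^{-i}r$. For $0\le i<j$, comparison and Lemma \ref{lem.pt} in $B_{r_i}(y)$ give
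\[
W_{z,r}(x)\le cW_{y,3r}(x)\le cW_{y,r_i}(x).
\]
By \eqref{eq.kill}, the function $f=\sum_{i<j}r_i^{-2s}\chi_{B_{r_i}(y)}$ is at most $c\mathsf k$ in $\Omega$. Therefore $\sum_{i<j}W_{y,r_i}\le G_\Omega f\le c$, which proves the second bound.
\end{proof}

We next compare two coefficients. That weak-$*$ convergence of nonlocal coefficients suffices to pass to the limit is known from homogenization \cite{BE19}.

\begin{lemma}\label{lem.lim}
Let $A_j,a_j$ be coefficients with $\langle A_j-a_j\rangle_{B_j}\le j^{-2n-1}$. Along a subsequence, both converge weakly-$*$ to the same coefficient $a$, which is translation invariant if all $a_j$ are. Suppose that $v_j\to v$ in $L^1_{2s}$ and $\limsup_j[v_j]_{W^{s,2}(B_R)}<\infty$ for every $R$. Then, along this subsequence, $\cE_{A_j}(v_j,\varphi)$ and $\cE_{a_j}(v_j,\varphi)$ tend to $\cE_a(v,\varphi)$ for every $\varphi\in C_c^\infty(\R^n)$.
\end{lemma}
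\begin{proof}
The integral of $A_j-a_j$ over any fixed product of cubes tends to zero. Indicators of such products span a dense subspace of $L^1(\R^{2n})$, so the first claim follows from weak-$*$ compactness. In the forms, the region $|x-y|<\sigma$ contributes $O(\sigma^{1-s})$, uniformly for large $j$. On its complement, the factor multiplying the coefficient converges in $L^1$.
\end{proof}

\begin{lemma}\label{lem.stab}
Assume \eqref{eq.md}. There is $M=M(n,s,\Lambda,c_0,t,p,N)\ge1$ such that, for any two coefficients $A,a$, any $z\in\partial\Omega$ and any $r\le\rho_0$,
\[
\langle A-a\rangle_{B_{Mr}(z)}\le M^{-2n-1}\quad\Longrightarrow\quad\Theta^A_N(z,r)\le2^p\big(\Theta^a_N(z,r)+1\big).
\]
\end{lemma}
\begin{proof}
It suffices to obtain $r^{-n}\int|W^A_{z,r}-W^a_{z,r}|^p\le(N2^{Ntp})^{-1}$. Suppose this fails for every $M=j$. After rescaling we get sets $D_j=\Omega_j\cap B_1$ and coefficients as in Lemma \ref{lem.lim}, such that $w_j=G^{A_j}_{D_j}1$ and $\tilde w_j=G^{a_j}_{D_j}1$ stay a fixed distance apart in $L^p$.

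Both sequences are bounded in $L^\infty\cap X_0^{s,2}(B_1)$. Along a subsequence they converge in $L^p$ and in $L^2$ to functions $w,\tilde w\in X_0^{s,2}(B_1)$. We may also assume that $d_{D_j}$ converges uniformly to a function $d_\infty$. Put $D=\{d_\infty>0\}$. Then $d_\infty\le d_D$, since $d_\infty$ is $1$-Lipschitz.

The sets $D_j$ satisfy \eqref{eq.md} for radii up to $1$, with constant $\min\{c_0,1/2\}$. Thus \eqref{eq.hardy} holds uniformly in $j$, and $\int w^2(d_\infty+\sigma)^{-2s}\le c$ for all $\sigma>0$. It follows that $w=0$ a.e.\ outside $D$ and $w/d_D^s\in L^2$. The same is true for $\tilde w$.

Each $\varphi\in C_c^\infty(D)$ is supported in $D_j$ for large $j$. Lemma \ref{lem.lim} therefore gives $\cE_a(w-\tilde w,\varphi)=0$ for the limit coefficient $a$. By Lemma \ref{lem.dense} we may take $\varphi=w-\tilde w$. Hence $w=\tilde w$, a contradiction.
\end{proof}

\section{The case of measurable coefficients}\label{sec.meas}
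In this section and the next, $0<t<2s$ and $1\le p<\infty$.

\subsection{Localized problems}
The following criterion makes no regularity assumption on $\Omega$ or $A$.

\begin{proposition}\label{prop.key}
There is $\eta=\eta(n,s,\Lambda,t,p)>0$ with the following property. Let $N\ge4$ and $\theta\in(0,1/8]$, and suppose that
\begin{equation}\label{eq.crit}
\Theta_N(z,r)\le\eta N
\end{equation}
for all $z\in\partial\Omega\cap\overline B_{3R/4}(x_0)$ and $0<r\le\theta R$. Let $0\le\tau-t\le\min\{\frac1{Np},\frac{2s-t}2\}$. Then every local solution in $B_R(x_0)$ satisfies
\[
\|u/d^\tau\|_{L^p(B_{R/2}(x_0))}\le C\big(R^{n/p-\tau}E(u;x_0,R)+\|I_{2s-\tau}f\|_{L^p(B_R(x_0))}\big),
\]
where $C=C(n,s,\Lambda,t,p,N,\theta)$.
\end{proposition}
\begin{proof}
Assume $B_R(x_0)=B_1$, and let $P<\infty$ be the quantity in parentheses. In this proof the constants $c,c_1$ do not depend on $N$, $\theta$ or $\tau$. Applying \eqref{eq.pt} on balls of radius $1/8$ gives
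\begin{equation}\label{eq.start}
\|u\|_{L^p(B_{7/8})}\le cP .
\end{equation}
Let $\Sigma=\partial\Omega\cap\overline B_{3/4}$. If $\Sigma$ is empty, \eqref{eq.start} suffices. Otherwise define, for $k\ge0$,
\[
r_k=2^{-k}\theta,\qquad V_k=\{x:\dist(x,\Sigma)<r_k\}\subset B_{7/8},\qquad m_k=r_k^{-\tau p}\int_{V_k}|u|^p .
\]
Every $x\in\Omega\cap B_{1/2}$ with $d(x)<r_k$ lies in $V_k$. In view of \eqref{eq.start}, it suffices to prove $\sum_km_k\le CP^p$.

\emph{Step 1: the next $N$ layers.} Put $J_k(x)=\int_{B_{2r_k}(x)}|f(y)||x-y|^{2s-n}dy$. Then $\sum_kr_k^{-\tau}J_k\le cI_{2s-\tau}f$. Since $p\ge1$, the numbers $F_k=r_k^{-\tau p}\int_{B_1}J_k^p$ satisfy $\sum_kF_k\le cP^p$.

Let $Z_k$ be a maximal $r_k/8$-separated subset of $\Sigma$. For $3\le j\le N$, the set $V_{k+j}$ is covered by the balls $B_{r_k/4}(z)$ with $z\in Z_k$, and it is contained in $\{d<2^{-j}r_k\}$. Also $2^{j\tau p}\le2\cdot2^{jtp}$. Hence \eqref{eq.pt} and \eqref{eq.crit} give
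\begin{equation}\label{eq.step1}
\sum_{j=3}^Nm_{k+j}\le c\,\eta N\,e_k+CF_k,\qquad e_k:=r_k^{n-\tau p}\sum_{z\in Z_k}E(u;z,r_k)^p .
\end{equation}

\emph{Step 2: the tails.} Splitting into annuli,
\[
E(u;z,r_k)\le c\sum_{i=0}^k2^{-2s(k-i)}\fint_{B_{r_i}(z)}|u|+C2^{-2sk}P .
\]
The balls $B_{r_i}(z)$ with $z\in Z_k$ lie in $V_i$, and each point belongs to at most $c2^{n(k-i)}$ of them. Thus
\[
r_k^n\sum_{z\in Z_k}\Big(\fint_{B_{r_i}(z)}|u|\Big)^p\le c\int_{V_i}|u|^p .
\]
Since $\#Z_k\le cr_k^{-n}$, Minkowski's inequality yields
\[
e_k^{1/p}\le c\sum_{i=0}^k2^{-(2s-\tau)(k-i)}m_i^{1/p}+C2^{-(2s-\tau)k}P .
\]
Because $2s-\tau\ge(2s-t)/2$, Young's convolution inequality gives $\sum_{k\le L}e_k\le c\sum_{i\le L}m_i+CP^p$ for every $L$.

\emph{Step 3: absorption.} Sum \eqref{eq.step1} over $0\le k\le L$. Each $m_i$ with $N\le i\le L$ occurs $N-2\ge N/2$ times on the left. Therefore
\[
\frac N2\sum_{i=N}^Lm_i\le c_1\eta N\sum_{i=0}^Lm_i+CP^p .
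\]
By \eqref{eq.start}, every $m_i$ is finite and $\sum_{i<N}m_i\le CP^p$. Choose $\eta=1/(4c_1)$, absorb, and let $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor.key}
$\T(t,p)$ holds if and only if there are $N\ge4$ and $r_1>0$ such that \eqref{eq.crit} holds for all $z\in\partial\Omega$ and $r\le r_1$. In that case, for every $R_0>0$ and all $\tau\ge t$ close enough to $t$, \eqref{eq.T} holds with $(\tau,R_0)$ in place of $(t,r_1)$ and with some $K$.
\end{corollary}
\begin{proof}
If $\T(t,p)$ holds, then $\Theta_N\le cK\le\eta N$ for large $N$. Conversely, assume \eqref{eq.crit} and let $r\le R_0$. Apply Proposition \ref{prop.key} to $W_{z,2r}$ in $B_{2r}(z)$, with $\theta=\min\{1/8,r_1/(2R_0)\}$. Since $W_{z,r}\le cW_{z,2r}\le c$, we get $\|W_{z,r}/d^\tau\|_{L^p}\le Cr^{n/p-\tau}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm.char} and Theorem \ref{thm.lip}(a)}
\begin{proof}[Proof of Theorem \ref{thm.char}]
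The first claim in (a) is part of Corollary \ref{cor.key}. For the second, apply Proposition \ref{prop.key} to $G_\Omega f$ in $B_R$ and note that
\[
E(G_\Omega f;0,R)\le C\|f\|_{L^1}\le C\|I_{2s-t}f\|_{L^p(B_R)} .
\]
Sufficiency in (b) now follows from the Hardy--Littlewood--Sobolev inequality. For necessity, take $f=r^{-2s}\chi_{\Omega\cap B_r(z)}$. Then $W_{z,r}\le G_\Omega f$ and $\|f\|_{L^q}\le cr^{n/p-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lip}(a)]
If $tp\le2s$, then $(W_{z,r}/d^t)^p\le cr^{2s-tp}W_{z,r}d^{-2s}$, and the first bound of Lemma \ref{lem.univ} gives \eqref{eq.T}.

Let $tp\le1$. Since $\Omega$ is Lipschitz, $|\Omega\cap B_r(z)\cap\{d<2^{-j}r\}|\le C2^{-j}r^n$ for small $r$. The second bound of Lemma \ref{lem.univ} gives $\Theta_N\le C\sum_{j\le N}j^{-p}=o(N)$, so Corollary \ref{cor.key} applies.
\end{proof}

\section{The case of weakly vanishing coefficients}\label{sec.van}
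In each proof of this section we bound $\Theta_N^a$ for the models. We then fix $N$, take $M$ from Lemma \ref{lem.stab}, and choose $\delta$ last.

\begin{proof}[Proof of Theorem \ref{thm.flat}]
For $\delta\le1/2$, flatness from the outside implies \eqref{eq.md} with $c_0=c_0(n)$. We claim that there is $K=K(n,s,\Lambda,t,p)$ such that
\begin{equation}\label{eq.flat}
\Theta^a_N(z,r)\le K\qquad\text{if }3\delta\le2^{-N},\ z\in\partial\Omega,\ r\le\rho_0/3,
\end{equation}
for every translation invariant coefficient $a$.

Rescale so that $B_r(z)=B_1$, and put $D=\Omega\cap B_1$. Let $x\in D$ and let $y\in\partial\Omega$ be nearest to $x$. Then $D\subset B_3(y)$, so $D\subset\{\xi:(\xi-y)\cdot\nu>-3\delta\}$ for some unit vector $\nu$. With $\ell=d(x)+3\delta$ and $\bar x=x-\ell\nu$, we obtain
\begin{equation}\label{eq.half}
D\subset\{\xi\in B_5(\bar x):(\xi-\bar x)\cdot\nu>0\}.
\end{equation}
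Fix a bounded smooth domain $D_0$ with $B_5\cap\R^n_+\subset D_0\subset\R^n_+$. Comparison with a rigid copy of $D_0$ and Lemma \ref{lem.rw} give
\[
G_D^a1(x)\le c(d(x)+3\delta)^s .
\]

By \eqref{eq.half}, the point $x$ is also within distance $\ell$ of the boundary of the convex hull of $D$. The inner parallel sets of this hull are convex subsets of $B_1$, so their perimeters are at most that of $B_1$. The coarea formula gives $|D\cap\{d<2^{-j}\}|\le c2^{-j}$ for $j\le N$. Hence $\Theta_N^a\le c\sum_{j\ge1}2^{j(tp-sp-1)}$. This series converges because $t<s+1/p$, which proves \eqref{eq.flat}.

Choose $N\ge4$ with $2^p(K+1)\le\eta N$. Take $M$ from Lemma \ref{lem.stab} and set $\delta=\min\{2^{-N}/3,M^{-2n-1}\}$. Then \eqref{eq.crit} holds for $r\le\rho_0/(3M)$ at every boundary point where $A$ is weakly $(\delta,\rho_0)$-vanishing. Proposition \ref{prop.key} gives the first estimate. The second follows with $t=s$ from the Hardy--Littlewood--Sobolev inequality.
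\end{proof}

\begin{remark}\label{rmk.flatT}
If the hypothesis on $A$ holds on all of $\partial\Omega$, this proof and Corollary \ref{cor.key} give $\T(t,p)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.trans}]
For a constant coefficient $a$ we have $\Theta^a_N=a^{-p}\Theta^1_N$.

In (a), there is $K$ such that $\Theta^1_N(z,r)\le K$ for all $N$, all $z\in\partial\Omega$ and all small $r$. Choose $N\ge4$ with $2^p(\Lambda^pK+1)\le\eta N$, and let $\delta=M^{-2n-1}$. Lemma \ref{lem.stab} gives \eqref{eq.crit} for $A$ at all small radii, and Corollary \ref{cor.key} applies.

In (b), one implication is (a). For the other, suppose $\Theta^A_N\le K$ for all $N$ and small $r$. Choose $N\ge4$ with $(2\Lambda)^p(K+1)\le\eta N$, and use the hypothesis on $A$ with $\delta=M^{-2n-1}$. Lemma \ref{lem.stab}, with $A$ and $a$ exchanged, gives $\Theta^1_N\le\eta N$ for small $r$.
\end{proof}

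The next proof uses a gain of half a power of the distance in $L^2$. For $A\equiv1$ such a gain is known from \cite{BN23}. We derive it for all translation invariant coefficients from a convexity property of the torsional rigidity.

\begin{proof}[Proof of Theorem \ref{thm.lip}(c)]
Here $C$ may depend on $\Omega$. Let $a$ be translation invariant, $z\in\partial\Omega$, and $r$ small. After a rigid motion and a dilation, $B_r(z)=B_1$ and $\Omega\cap B_3=\{x_n>\gamma(x')\}\cap B_3$, where $\gamma$ is $L$-Lipschitz and $\gamma(0)=0$. Put $b=1+L$ and
\[
D_{\mu,\lambda}=\{x:|x'|<1,\ \mu<x_n-\gamma(x')<\lambda\}.
\]
By translation invariance, the quantity
\[
\int G^a_{D_{\mu,\lambda}}1=\max_{\varphi\in X_0^{s,2}(D_{\mu,\lambda})}\Big(2\int\varphi-\cE_a(\varphi,\varphi)\Big)=:J(\lambda-\mu)
\]
depends only on $\lambda-\mu$, and $J$ is nondecreasing.

Let $h=2^{-j}b$ and $\lambda>h$. Let $v_1,v_2\ge0$ be the maximizers for $D_{0,\lambda}$ and $D_{h,\lambda+h}$. Then $\max\{v_1,v_2\}$ and $\min\{v_1,v_2\}$ are admissible for $D_{0,\lambda+h}$ and $D_{h,\lambda}$, respectively. Passing to this pair preserves the sum of the integrals and does not increase the sum of the energies. Hence $J(\lambda+h)+J(\lambda-h)\ge2J(\lambda)$, and so
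\[
2^j\big(J(b)-J(b-h)\big)\le J(2b)-J(b)\le C .
\]
For $w=G^a_{D_{0,b}}1$ and $\tilde w=G^a_{D_{h,b}}1$ this means
\[
\cE_a(w-\tilde w,w-\tilde w)=J(b)-J(b-h)\le C2^{-j}.
\]
The function $w-\tilde w$ equals $w$ in $D_{0,h}$ and vanishes below the graph. As in \eqref{eq.kill}, it follows that $\int_{D_{0,h}}w^2\le Ch^{2s}2^{-j}$. Now $W:=W^a_{0,1}\le w$ and $\Omega\cap B_1\cap\{d<2^{-j}\}\subset D_{0,h}$. Using H\"older's inequality if $p\le2$, and Lemma \ref{lem.univ} if $p>2$, we get
\[
\int_{\{d<2^{-j}\}}W^p\le\begin{cases}C2^{-j(1+sp)},&p\le2,\\ Cj^{2-p}2^{-j(1+2s)},&p>2.\end{cases}
\]
Under the assumptions on $t$ and $p$, this gives $\Theta^a_N=o(N)$, uniformly in $a$, $z$ and small $r$. Choose $N\ge4$ with $2^p(\Theta^a_N+1)\le\eta N$ and $\delta=M^{-2n-1}$. Lemma \ref{lem.stab} and Corollary \ref{cor.key} finish the proof.
\end{proof}

\section{The case of distributional data}\label{sec.iso}
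Fix $\beta$ with $\max\{t,\bar t\}<\beta<\min\{1,2s\}$. Throughout this section $\Omega$ satisfies \eqref{eq.md}, and $A$ is weakly $(\delta,\rho_0)$-vanishing on $\overline\Omega$. The constants $C$ may depend on $\Omega$, $\rho_0$ and the constants in \eqref{eq.T}. We write $\Delta_hv=v(\cdot+h)-v$.

\subsection{Pointwise difference estimates}
For VMO coefficients the following interior regularity is contained in \cite{Now23a,Now23b}. Under our weaker hypothesis we use a blow-up and Liouville argument in the style of \cite{Ser15}.

\begin{lemma}\label{lem.int}
Let $\delta=\delta(n,s,\Lambda,\beta)$ be small enough. Then every local solution $v$ in $B_r(x)\subset\Omega$ with bounded datum satisfies
\[
|v(y)-v(x)|\le C(|y-x|/r)^\beta S(v;x,r)\qquad\text{for }y\in B_{r/2}(x).
\]
\end{lemma}
\begin{proof}
We claim that there is $M$ with the following property. If $\langle\tilde A-a\rangle_{B_M}\le M^{-2n-1}$ for a translation invariant coefficient $a$, and
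\begin{equation}\label{eq.norm}
\cL_{\tilde A}w=g\ \text{ in }B_M,\qquad|g|\le1/M,\qquad w(0)=0,\qquad|w(y)|\le\max\{1,|y|\}^\beta\ \text{ in }\R^n,
\end{equation}
then $|w|\le2^{-\beta}$ in $B_1$.

Otherwise take counterexamples with $M=j$. By Lemmas \ref{lem.known} and \ref{lem.lim}, a subsequence converges locally uniformly and in $L^1_{2s}$ to a solution $w$ of $\cL_aw=0$ in $\R^n$. Here $a$ is translation invariant, $w(0)=0$, $w\not\equiv0$, and $w$ has growth order at most $\beta$. By Lemma \ref{lem.known}(iii) on large balls, $\Delta_h$ maps entire solutions of growth order $\gamma\in[0,2s)$ to entire solutions of order $(\gamma-\alpha)_+$, and bounded entire solutions are constant. Thus $\Delta_h^mw=0$ for some $m$ and all $h$. The sequence $i\mapsto w(ih)$ is then a polynomial of sublinear growth, so $w(h)=w(0)$. This contradiction proves the claim.

Set $\delta=M^{-2n-1}$ and normalize $S(v;x,r)=1$. The function $\tilde v=v\chi_{B_{r/2}(x)}-v(x)$ is bounded by $c$, and it solves the equation in $B_{r/4}(x)$ with a datum bounded by $cr^{-2s}$. Choose $\vartheta$ small, depending also on $\rho_0/\diam\Omega$, with $\vartheta Mr\le\rho_0$. Then $w_0=c^{-1}\tilde v(x+\vartheta r\,\cdot)$ satisfies \eqref{eq.norm} with the rescaled coefficient. By the claim and $\beta<2s$, so does every $w_{k+1}=2^\beta w_k(\cdot/2)$. This gives the stated decay.
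\end{proof}

From now on $\delta$ is as in Lemma \ref{lem.int}.

\begin{lemma}\label{lem.diff}
Let $p>1$ and $0<\tau\le\beta$, and assume $\T(\tau,p)$. For each $R\le\diam\Omega$ there is $H_R:\R^n\to[1,\infty]$ with $\sup_x\fint_{B_R(x)}H_R^p\le C$ and the following property. For every $x\in\R^n$ and every local solution $v$ in $B_{2R}(x)$ with bounded datum,
\[
|v(y)-v(x)|\le C(|y-x|/R)^\tau H_R(x)\,S(v;x,R)\qquad\text{if }0<|y-x|<R/32 .
\]
\end{lemma}
\begin{proof}
Let $Z$ be a maximal $R/16$-separated subset of $\partial\Omega$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Put
\[
U_z=(R/d)^\tau W_{z,R},\qquad H_R=1+\sum_{z\in Z}\chi_{B_R(z)}\,\mathcal MU_z .
\]
Corollary \ref{cor.key} gives $\|U_z\|_{L^p}^p\le CR^n$, and the bound for $H_R$ follows from the maximal theorem.

If $\dist(x,\partial\Omega)\ge R/16$, then either Lemma \ref{lem.int} applies or $v(x)=v(y)=0$. Otherwise choose $z\in Z$ with $|x-z|<R/8$. With $S=S(v;x,R)$, Lemma \ref{lem.pt} gives $|v|\le cS(d/R)^\tau U_z$ in $B_{R/8}(x)$.

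Let $\rho=\max\{d(x),4|x-y|\}$. For $\rho\le\sigma\le R/8$ we have $d\le2\sigma$ in $B_\sigma(x)$, so $\fint_{B_\sigma(x)}|v|\le cS(\sigma/R)^\tau H_R(x)$. Since $\tau<2s$, summing over annuli gives
\[
S(v;x,\rho)\le cS(\rho/R)^\tau H_R(x).
\]
If $\rho=d(x)$, apply Lemma \ref{lem.int} in $B_\rho(x)$. If $\rho=4|x-y|$, apply Lemma \ref{lem.known}(ii) in that ball.
\end{proof}

\subsection{Proof of Theorem \ref{thm.iso}}
We use the Green function, constructed in the usual way. For $y\in\Omega$, the functions $g^y_\sigma=G_\Omega(\chi_{B_\sigma(y)}/|B_\sigma|)$ are bounded by $c|\cdot-y|^{2s-n}$. By symmetry, $\int g^y_\sigma\psi\to G_\Omega\psi(y)$ as $\sigma\to0$ for every bounded $\psi$. By Lemma \ref{lem.known}, they therefore converge in $L^1$, and locally uniformly in $\Omega\setminus\{y\}$, to a function $G(\cdot,y)$. This function is a local solution with zero datum in balls not containing $y$, and $G_\Omega\psi(y)=\int G(x,y)\psi(x)\,dx$. Also $G(x,y)=\lim_\sigma g^x_\sigma(y)=G(y,x)$. We set $G=0$ outside $\Omega\times\Omega$.

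\begin{proof}[Proof of Theorem \ref{thm.iso}]
\emph{Step 1: necessity.} By \eqref{eq.hardy}, used on both sides, \eqref{eq.iso} implies
\[
\|G_\Omega f/d^t\|_{L^p}\le C\|d^{\bar t}f\|_{L^p}.
\]
By symmetry and duality, also $\|G_\Omega f/d^{\bar t}\|_{L^{p'}}\le C\|d^tf\|_{L^{p'}}$. The choice $f=r^{-2s}\chi_{\Omega\cap B_r(z)}$ gives $\T(t,p)$ and $\T(\bar t,p')$.

\emph{Step 2: second differences of $G$.} Assume both testing conditions. By Corollary \ref{cor.key}, $\T(\tau,p)$ and $\T(\bar\tau,p')$ hold with $\tau=t+\epsilon\le\beta$ and $\bar\tau=\bar t+\epsilon\le\beta$ for some $\epsilon>0$. Let $H_R$ and $\bar H_R$ be the corresponding functions from Lemma \ref{lem.diff}. For $h,k\ne0$ put
\begin{align*}
\mathcal K_{h,k}(x,y)&=G(x+h,y+k)-G(x,y+k)-G(x+h,y)+G(x,y),\\
\omega_R&=\min\{1,|h|/R\}^\tau\min\{1,|k|/R\}^{\bar\tau}.
\end{align*}
Label $\{x_1,x_2\}=\{x,x+h\}$ and $\{y_1,y_2\}=\{y,y+k\}$ so that $|x_1-y_1|$ is the least of the four distances $|x_i-y_j|$. Ignoring a null set, we assume it is positive. Let $R\in2^{\mathbb Z}$ satisfy $4R\le|x_1-y_1|<8R$. If $R>\diam\Omega$, then $\mathcal K_{h,k}(x,y)=0$. Otherwise we claim that
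\begin{equation}\label{eq.K}
|\mathcal K_{h,k}(x,y)|\le CR^{2s-n}\omega_RH_R(x_1)\bar H_R(y_1).
\end{equation}

Let $v=G(\cdot,y_2)-G(\cdot,y_1)$. For $\xi\in\R^n$ put $\psi=\operatorname{sgn}(v)R^{2s}(R+|\cdot-\xi|)^{-n-2s}$ and $u=G_\Omega\psi$. Then $|\psi|\le R^{-n}$ and $\|\psi\|_{L^1}\le c$, so $|u|\le cR^{2s-n}$. Using Lemma \ref{lem.diff} if $|k|<R/32$, and this supremum bound otherwise, we find
\[
E(v;\xi,R)=u(y_2)-u(y_1)\le CR^{2s-n}\min\{1,|k|/R\}^{\bar\tau}\bar H_R(y_1).
\]
Now $|\mathcal K_{h,k}(x,y)|=|v(x_2)-v(x_1)|$, and $v$ is a local solution with zero datum in $B_{2R}(x_1)$ and in $B_{2R}(x_2)$. Thus \eqref{eq.K} follows from Lemma \ref{lem.diff} if $|h|<R/32$, and from Lemma \ref{lem.known}(ii) otherwise.

By H\"older's inequality, the kernel $H_R(x)\bar H_R(y)\chi_{\{|x-y|<8R\}}$ defines an operator on $L^p$ of norm at most $CR^n$. Translating either variable does not change this norm. Sum \eqref{eq.K} over $R$ and over the four labelings. Since $\tau,\bar\tau<2s<\tau+\bar\tau$, the operator with kernel $\mathcal K_{h,k}$ has norm on $L^p$ at most
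\begin{equation}\label{eq.Kop}
C\sum_{R\in2^{\mathbb Z}}R^{2s}\omega_R\le C|h|^t|k|^{\bar t}\min\Big\{\frac{|h|}{|k|},\frac{|k|}{|h|}\Big\}^\epsilon .
\end{equation}

\emph{Step 3: solvability.} Let $d\mu=|k|^{-n}dy\,dk$. By the Hahn--Banach theorem, every element of $Y$ has the form
\[
F_g(\varphi)=\iint g(y,k)\frac{\Delta_k\varphi(y)}{|k|^{\bar t}}\,d\mu,\qquad g\in L^p(\mu).
\]
If $g\in C_c(\R^n\times(\R^n\setminus\{0\}))$, then $F_g$ is given by a bounded function. For $u=G_\Omega F_g$ we have
\[
\Delta_hu(x)=\iint\mathcal K_{h,k}(x,y)\,g(y,k)\,|k|^{-\bar t}\,d\mu .
\]
Hence \eqref{eq.Kop} gives
\[
\frac{\|\Delta_hu\|_{L^p}}{|h|^t}\le C\int\min\Big\{\frac{|h|}{|k|},\frac{|k|}{|h|}\Big\}^\epsilon\|g(\cdot,k)\|_{L^p}\frac{dk}{|k|^n},
\]
and Schur's test yields
\begin{equation}\label{eq.ug}
[G_\Omega F_g]_{t,p}\le C\|g\|_{L^p(\mu)} .
\end{equation}
The identity $\cL_Au=F_g$ holds on $C_c^\infty(\Omega)$, and hence in $Y$ by Lemma \ref{lem.dense}. Approximating a general $g$ shows that \eqref{eq.op} is onto.

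The same argument applies with $(t,p)$ and $(\bar t,p')$ exchanged; we denote the corresponding functionals by $\bar F_g$. So the adjoint of \eqref{eq.op} is onto as well, and \eqref{eq.op} is an isomorphism. Finally, for bounded $f$ and $g\in C_c(\R^n\times(\R^n\setminus\{0\}))$, symmetry and the exchanged form of \eqref{eq.ug} give
\[
|\bar F_g(G_\Omega f)|=\Big|\int fG_\Omega\bar F_g\Big|\le C\|f\|_Y\|g\|_{L^{p'}(\mu)} .
\]
Taking the supremum over $g$ proves \eqref{eq.iso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.iso}]
The condition on $t$ says that $t<s+1/p$ and $\bar t<s+1/p'$. Both testing conditions hold by Remark \ref{rmk.flatT} in case (a), and by Theorem \ref{thm.lip}(c) in case (b). Outside this range one of them fails in a ball, by Remark \ref{rmk.ball} and Theorem \ref{thm.char}(a). Theorem \ref{thm.iso} now gives all the assertions.
\end{proof}

\appendix
\section{Sharpness for measurable coefficients}
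We prove Theorem \ref{thm.lip}(b). Cantor sets on the boundary also appear in the examples of \cite{MY26}, where the domain is varied and $A\equiv1$. Here the domain is fixed, and the coefficient is made large along a tree of balls.

\emph{Step 1: the coefficient.} After a rigid motion and a dilation, $\Omega$ coincides with $\{x_n>\gamma(x')\}$ in a ball about the origin that is as large as we wish. Here $\gamma$ is $L$-Lipschitz and $\gamma(0)=0$. Fix $\kappa$ and $\lambda$ with
\[
\max\{1,2s\}<\kappa<\min\{tp,n\},\qquad\lambda=2^{-(n-1)/(n-\kappa)}<1/2 .
\]
Start from the unit cube of $\R^{n-1}$, and repeatedly replace each cube by its $2^{n-1}$ corner cubes of relative side $\lambda$, its children. Generation $k$ has $\lambda^{k(\kappa-n)}$ cubes.

To a cube of generation $k$ with center $\xi$, attach the ball $B$ with center $(\xi,\gamma(\xi)+\lambda^k)$ and radius $\lambda^k/(16(1+L))$. On $2B$ we have $|x_n-\gamma(x')-\lambda^k|\le\lambda^k/8$. So the doubled balls are disjoint and lie in $\Omega$. Let $U_k$ be the union of the balls of generation $k$. Then $|U_k|$ is a constant multiple of $\lambda^{k\kappa}$, and $d\le2\lambda^k$ on $U_k$.

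Let $P_k$ be the union of the products $B\times B'$, where $B$ has generation $k$ and $B'$ is a child of $B$. For $\Gamma\ge1$ define
\[
A(x,y)=A(y,x)=1+\Gamma\big(|x-y|/\lambda^k\big)^{n+2s}\quad\text{for }(x,y)\in P_k,\ k\ge0,
\]
and $A=1$ elsewhere. Since $|x-y|\le c\lambda^k$ on $P_k$, we have $1\le A\le1+c\Gamma$. In this appendix $c,c_2,c_3$ depend only on $n,s,\kappa,L$, while $C$ may also depend on $\Gamma,t,p$.

\emph{Step 2: a logarithmic estimate.} Let $u=G^A_\Omega1$ and $u_\sigma=u+\sigma$ with $\sigma>0$. Put
\[
\ell_k=\fint_{U_k}\log u_\sigma,\qquad\mu=\lambda^{2s-\kappa}>1 .
\]
Let $0\le\zeta_B\in C_c^\infty(2B)$ be rescaled copies of one function, with $\zeta_B=1$ on $B$. For $N\ge0$ set
\[
\psi=\sum_{k=0}^N\mu^{k/2}\sum_{B\subset U_k}\zeta_B,\qquad\varphi=\psi^2/u_\sigma\in X_0^{s,2}(\Omega).
\]
Nonnegative functions with disjoint supports have nonpositive mutual energy. Therefore
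\[
\cE_1(\psi,\psi)\le c\sum_{k=0}^N\mu^k\lambda^{k(\kappa-n)}\lambda^{k(n-2s)}=c(N+1).
\]
We use Picone's inequality
\[
\Pi(x,y):=(u(x)-u(y))(\varphi(x)-\varphi(y))\le(\psi(x)-\psi(y))^2 .
\]
With $N=0$ it gives $\int\psi^2/u_\sigma=\cE_A(u,\varphi)\le C$. By Jensen's inequality, $\ell_0\ge-C$ uniformly in $\sigma$.

For general $N$, note that $|P_k|\lambda^{-k(n+2s)}=c_2\mu^{-k}$. Hence
\[
0\le\cE_A(u,\varphi)\le c(N+1)+c_2\Gamma\sum_{k=0}^N\fint_{P_k}\mu^{-k}\Pi .
\]
Write $\varrho=u_\sigma(y)/u_\sigma(x)$. On $P_k$ with $k<N$,
\[
\mu^{-k}\Pi=(1-\varrho)+\mu(1-1/\varrho)\le(\mu-1)\log\varrho,
\]
while on $P_N$ we have $\mu^{-N}\Pi=1-\varrho\le1$. The mean of $\log\varrho$ over $P_k$ is $\ell_{k+1}-\ell_k$. The sum therefore telescopes, and
\[
\ell_N\ge-C-c_3N/\Gamma\qquad\text{for all }N\text{ and }\sigma .
\]

\emph{Step 3: conclusion.} Apply Jensen's inequality on $U_N$ and let $\sigma\to0$. We obtain
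\[
\int_\Omega(u/d^t)^p\,dx\ge C^{-1}\lambda^{-N(tp-\kappa)}e^{-c_3pN/\Gamma}\qquad\text{for every }N .
\]
Choose $\Gamma$ with $c_3p/\Gamma<(tp-\kappa)\log(1/\lambda)$. Then the right-hand side tends to infinity with $N$, so $u/d^t\notin L^p(\Omega)$. \qed

\begin{thebibliography}{BDKL25}
\small
\bibitem[BDKL25]{BDKL25} A.~Kh. Balci, L. Diening, M. Kassmann, H.-S. Lee, \emph{Nonlocal Meyers' example}, arXiv:2505.07786.
\bibitem[BE19]{BE19} J.~C. Bellido, A. Evgrafov, \emph{A simple characterization of $H$-convergence for a class of nonlocal problems}, arXiv:1903.11585.
\bibitem[BKK08]{BKK08} K. Bogdan, T. Kulczycki, M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008).
\bibitem[BN23]{BN23} J.~P. Borthagaray, R.~H. Nochetto, \emph{Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct. Anal. 284 (2023).
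\bibitem[BKK24]{BKK24} S.-S. Byun, K. Kim, D. Kumar, \emph{Global Calder\'on--Zygmund theory for fractional Laplacian type equations}, arXiv:2410.19243.
\bibitem[BKS25]{BKS25} S.-S. Byun, K. Kim, K. Song, \emph{Nonlinear nonlocal equations in Reifenberg flat domains}, arXiv:2508.12595.
\bibitem[BW04]{BW04} S.-S. Byun, L. Wang, \emph{Elliptic equations with BMO coefficients in Reifenberg domains}, Comm. Pure Appl. Math. 57 (2004).
\bibitem[CC24]{CC24} S. Cao, Z.-Q. Chen, \emph{Uniform boundary Harnack principle for non-local operators on metric measure spaces}, arXiv:2410.20719.
\bibitem[CK03]{CK03} Z.-Q. Chen, T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003).
\bibitem[Coz17]{Coz17} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017).
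\bibitem[DKP16]{DKP16} A. Di Castro, T. Kuusi, G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
\bibitem[JK95]{JK95} D. Jerison, C.~E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995).
\bibitem[JLW10]{JLW10} H. Jia, D. Li, L. Wang, \emph{Global regularity for divergence form elliptic equations on quasiconvex domains}, J. Differential Equations 249 (2010).
\bibitem[Kas09]{Kas09} M. Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations 34 (2009).
\bibitem[KW24]{KW24} M. Kim, M. Weidner, \emph{Optimal boundary regularity and Green function estimates for nonlocal equations in divergence form}, arXiv:2408.12987.
\bibitem[KMS15]{KMS15} T. Kuusi, G. Mingione, Y. Sire, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. 337 (2015).
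\bibitem[LWZ26]{LWZ26} Z. Li, L. Wang, C. Zhou, \emph{$H^{s,p}$ estimates for weak solutions of fractional nonlocal equations in divergence form}, arXiv:2611.07606.
\bibitem[MY26]{MY26} W. Ma, S. Yang, \emph{Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains}, arXiv:2610.05753.
\bibitem[Mey63]{Mey63} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963).
\bibitem[Now23a]{Now23a} S. Nowak, \emph{Regularity theory for nonlocal equations with VMO coefficients}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40 (2023).
\bibitem[Now23b]{Now23b} S. Nowak, \emph{Improved Sobolev regularity for linear nonlocal equations with VMO coefficients}, Math. Ann. 385 (2023).
\bibitem[RW24]{RW24} X. Ros-Oton, M. Weidner, \emph{Optimal regularity for nonlocal elliptic equations and free boundary problems}, arXiv:2403.07793.
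\bibitem[Ser15]{Ser15} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem[She05]{She05} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005).
\end{thebibliography}

\end{document}
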